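# A short proof of the verification theorem for the singular controller–stopper game

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hernández-Hernández, Simon and Zervos gave a verification theorem for two zero-sum games between a singular controller and a stopper of a one-dimensional diffusion. We give a short proof under the original hypotheses, including the construction of the optimal control. The control comes from a single loop, and both games are settled by two inequalities for one process. For the game in which the stopper moves first, the published optimality of the hitting time is false when the controller can jump into the stopping set. We repair the stopping rule, obtain the published value and optimal control, and show that the repaired statement is sharp.

## 1. The theorem

### The games

We use the setting of [1]. A filtered probability space satisfying the usual conditions carries a Brownian motion $W$. The functions $b,\sigma$ are Lipschitz, and $\sigma^2$ is bounded away from $0$. The functions $h,g,\bar\delta\ge0$ are continuous, and $\bar\delta>\delta$ for a constant $\delta>0$.

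A *control* is an adapted càglàd process $\xi$ of finite variation with $\xi_0=0$. Write $\check\xi$ for its total variation, $\xi^c$ for its continuous part, and $\Delta\xi_t=\xi_{t+}-\xi_t$. Fix $x\in\mathbb R$. The state and the discount are
$$X_t=x+\int_0^t b(X_s)\,ds+\int_0^t\sigma(X_s)\,dW_s+\xi_t,\qquad \Lambda_t=\int_0^t\bar\delta(X_s)\,ds .$$
The accumulated cost and the payoff are
$$H_t=\int_0^te^{-\Lambda_s}h(X_s)\,ds+\int_{[0,t)}e^{-\Lambda_s}\,d\check\xi_s,\qquad P_t=H_t+e^{-\Lambda_t}g(X_t),$$
with $P_\infty=P_{\infty+}=H_\infty$. The controller minimizes, and the stopper maximizes, either
$$J^v(\xi,\tau)=\mathbb E P_\tau\qquad\text{or}\qquad J^w(\xi,\tau)=\mathbb E P_{\tau+}.$$
The stopper has the first move in $J^v$, and the controller has it in $J^w$.

As in [1], the stopper may use a *rule* $\theta$, that is, a stopping time computed from the observed controlled path. In $J(\xi,\theta)$ the rule is evaluated along $\xi$. A game has *value* $V$ if
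$$\inf_\xi\sup_\tau J(\xi,\tau)=\sup_\theta\inf_\xi J(\xi,\theta)=V.$$
A pair $(\hat\xi,\hat\theta)$ is a *saddle point* if $J(\hat\xi,\tau)\le J(\hat\xi,\hat\theta)\le J(\xi,\hat\theta)$ for all $\xi$ and $\tau$.

### Candidates

Let $\mathcal Lu=\frac12\sigma^2u''+bu'-\bar\delta u$. Let $u:\mathbb R\to[0,\infty)$ be continuous. Suppose that, off a finite set $\mathcal B$, it has a locally absolutely continuous derivative with $|u'|\le1$. Put
$$\mathcal C=\operatorname{cl}\operatorname{int}\{y\notin\mathcal B:|u'(y)|=1\},\qquad D=\mathbb R\setminus\operatorname{int}\mathcal C,\qquad \mathcal S=\{u\le g\}.$$
Following [1, Definition 1], $u$ is a *candidate* if:

- **(a)** The sets $\mathcal C$, $\{u=g\}$ and $\operatorname{cl}\{u<g\}$ are finite unions of intervals, and $\mathcal B\subseteq\operatorname{cl}\{u<g\}\subseteq\mathcal C$.
- **(b)** Almost everywhere, $\mathcal Lu+h$ is zero off $\mathcal C\cup\mathcal S$, nonnegative on $\operatorname{int}(\mathcal C\setminus\mathcal S)$, and nonpositive on $\operatorname{int}\{u=g\}$.
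- **(c)** At each $c\in\mathcal B$, either $u'_-(c)=1>u'_+(c)$ or $u'_-(c)>-1=u'_+(c)$.

From now on $u$ is a candidate and $u'$ denotes its left derivative. Put
$$v=\max(u,g),\qquad Z_t=H_t+e^{-\Lambda_t}u(X_t),\qquad Z_\infty=Z_{\infty+}=H_\infty .$$

### Strategies

The effort wasted by a control is
$$K_t=\int_0^t\big(d\check\xi^c_s+u'(X_s)\,d\xi^c_s\big)+\sum_{0\le s<t}\big(|\Delta\xi_s|+u(X_{s+})-u(X_s)\big).$$
Since $u$ is 1-Lipschitz, $K$ is nondecreasing. Call $\xi$ *efficient* if $K\equiv0$ and $X_t\in D$ for all $t>0$. These are among the properties required of the control in [1, Lemma 1], so results about all efficient controls cover that control.

The stopping rules of [1] are
$$\tau_v=\inf\{t\ge0:X_t\in\mathcal S\},\qquad \tau_w=\inf\{t\ge0:X_{t+}\in\mathcal S\}.$$
Since $X$ is only left-continuous, the event
$$G=\{\tau_v<\infty,\ X_{\tau_v}\notin\mathcal S\}$$
can occur. On $G$ the state jumps into $\mathcal S$, and $\tau_v$ stops the game before the jump. For $\varepsilon\ge0$ we therefore put $\tau_v^\varepsilon=\tau_v$ off $G$, and
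$$\tau_v^\varepsilon=(\tau_v+1)\wedge\inf\{t>\tau_v:P_t<Z_{\tau_v}-\varepsilon\}\quad\text{on }G .$$
All these rules are non-anticipating, and they are stopping times by the début theorem.

**Theorem.** *An efficient control exists. Let $\xi^*$ be any efficient control, with state $X^*$, and let $\varepsilon>0$.*

**(I)** *For every stopping time $\tau$,*
$$J^w(\xi^*,\tau)\le u(x),\qquad J^v(\xi^*,\tau)\le v(x).$$

**(II)** *If $\sup_tu(X^*_t)$ is bounded by a constant, then*
$$J^w(\xi^*,\tau_w)=u(x),\qquad v(x)-\varepsilon\le J^v(\xi^*,\tau^\varepsilon_v)\le v(x).$$

**(III)** *If $u$ is bounded off $\mathcal S$, then for every control $\xi$,*
$$J^w(\xi,\tau_w)\ge u(x),\qquad J^v(\xi,\tau_v^\varepsilon)\ge v(x)-\varepsilon .$$

**(IV)** *If $u$ is bounded off $\mathcal S$, then $J^w$ and $J^v$ have values $u(x)$ and $v(x)$. The control $\xi^*$ is optimal in both games, and $(\xi^*,\tau_w)$ is a saddle point of $J^w$.*

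*One may take $\varepsilon=0$ for any control with $\mathbb P(G)=0$, and then $\tau_v^0=\tau_v$. One may take $\varepsilon=0$ for all controls if*
$$u(y)<g(z)+|z-y|\qquad\text{for all }y\notin\mathcal S,\ z\in\mathcal S. \tag{N}$$
*Under (N) and the hypothesis of (IV), $(\xi^*,\tau_v^0)$ is a saddle point of $J^v$.*

### Relation to the published statement

Part (I), all assertions about $J^w$, both value functions and the optimality of $\xi^*$ are as in [1, Theorem 1].

For $J^v$, parts (II)–(IV) are printed in [1] with $\tau_v$ and $\varepsilon=0$ for all controls, and with the claim that $(\xi^*,\tau_v)$ is a saddle point. **That version is false, so we do not prove it.** Its proof uses $X_{\tau_v}\in\mathcal S$. Our theorem gives the printed inequalities whenever that step is valid, and it also covers all remaining controls. Section 4 shows that, in general, no stopping rule achieves $\varepsilon=0$.

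### Previous work and what is new

The only earlier proof we know of is in [1, Section 4]. Later papers treat different models. Hernández-Hernández and Yamazaki [2] consider spectrally one-sided Lévy processes. Bovo, De Angelis and Issoglio [3] and Bovo, De Angelis and Palczewski [4] obtain values and optimal stopping rules on a finite horizon. The rule in [4] monitors both sides of each jump. Bovo and De Angelis [5] construct a saddle point with one moving reflecting boundary. The papers [3–5] use payoffs of type $J^w$ in which $g$ obeys the gradient constraint, and they do not contain the theorem above.

Apart from the correction, there are three simplifications.

1. **One loop constructs the control.** The construction in [1] uses three kinds of reflected process, four initial cases, and an induction with further cases. We reflect at every endpoint, whatever its type, and restart when a jump is due.
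2. **Kinks need no pathwise analysis.** To apply Itô's formula, [1] needs the state to visit $\mathcal B$ only finitely often. For arbitrary controls before $\tau_w$ this is asserted without proof. Here the kinks are negative atoms of a measure, and visits are never counted.
3. **Two inequalities give everything.** In [1], each of (I), (II) and (III) has its own limiting argument, to be repeated for the second game. Here all six statements follow from two bounds on $\mathbb EZ_\tau$ by pathwise comparison.

The policy of reflecting and jumping downhill is due to [1]. Martingale verification is classical. Treating the generator as a measure integrated against local times is standard in one-dimensional optimal stopping; see Lamberton and Zervos [6].

## 2. Two standard tools

Neither tool concerns games. The proof in [1] likewise relies on reflected diffusions and on Itô's formula for functions that are not $C^2$.

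**Reflection.** Let $I$ be a nondegenerate closed interval. The Skorokhod map sends a continuous path $f$ starting in $I$ to a continuous $I$-valued path $\Gamma f=f+\eta^+-\eta^-$. Here $\eta^\pm$ are continuous, nondecreasing and start at $0$. The term $\eta^+$ grows only when $\Gamma f$ is at the left endpoint, and $\eta^-$ only when it is at the right endpoint. The map is Lipschitz for the supremum norm on every $[0,t]$ [7, (1.1) and Corollary 1.6].

Hence, for $y\in I$ and any stopping time $T$, Picard iteration [8, Theorem V.7] solves
$$Y_t=y+\int_0^t\mathbf 1_{\{s>T\}}\big(b((\Gamma Y)_s)\,ds+\sigma((\Gamma Y)_s)\,dW_s\big).$$
We call $\Gamma Y$ the diffusion *reflected in $I$, started from $y$ at time $T$*.

**Local times.** We apply [8, Chapter IV, Theorems 69, 70 and Corollary 1] to the càdlàg semimartingale $(X_{t+})$. Its local times $L^a_t$ are jointly measurable, continuous and nondecreasing in $t$, and vanish at $t=0$. For each $a$, almost surely,
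$$dL^a\ \text{ is carried by }\ \{t:X_t=X_{t+}=a\}. \tag{1}$$
For locally bounded Borel $\varphi$, the occupation formula is
$$\int_0^t\varphi(X_s)\sigma^2(X_s)\,ds=\int L_t^a\,\varphi(a)\,da . \tag{2}$$
If $f$ is a difference of convex functions, the Meyer–Itô formula reads
$$\begin{aligned}f(X_t)=f(x)&+\int_0^tf'_-(X_s)\big(b(X_s)\,ds+\sigma(X_s)\,dW_s+d\xi^c_s\big)\\&+\sum_{0\le s<t}\big(f(X_{s+})-f(X_s)\big)+\frac12\int L^a_t\,f''(da).\end{aligned} \tag{3}$$

## 3. Proof of the theorem

### Step 1. The signs of one measure

The sets in (a) have finite boundaries, and the open set $\{u<g\}$ lies in $\operatorname{int}\mathcal C$. So $g\le u$ on $D$, and (b) gives
$$\mathcal Lu+h\le0\ \text{ a.e. on }D,\qquad \mathcal Lu+h\ge0\ \text{ a.e. off }\mathcal S .$$
Also $u''=0$ a.e. off $D$. Hence $u''$ is essentially bounded above on bounded sets. By (c), every kink of $u$ is concave. Thus on each bounded interval $u(y)-ky^2$ is concave for large $k$.

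It follows that $u$ is a difference of convex functions. The singular part of the measure $u''(da)$ consists of negative atoms on $\mathcal B\subseteq\mathcal S$. Define
$$\mu(da)=\tfrac12u''(da)+\frac{bu'-\bar\delta u+h}{\sigma^2}(a)\,da .$$
Its absolutely continuous part has density $(\mathcal Lu+h)/\sigma^2$. Therefore
$$\mu\le0\ \text{ on }D,\qquad \mu\ge0\ \text{ on }\mathbb R\setminus\mathcal S. \tag{4}$$

### Step 2. An efficient control

Both $\mathcal C$ and $D$ are finite disjoint unions of nondegenerate closed intervals. Call the components of $D$ *rooms*. On each component of $\mathcal C$, the function $u$ is concave and piecewise linear with slopes $\pm1$. Call an endpoint of a room a *wall* if $u$ rises as one moves from it into $\mathcal C$, and a *door* if $u$ falls.

We have $1\ge u'_-\ge u'_+\ge-1$ everywhere. So $u$ is differentiable at walls, with
$$u'=-1\ \text{ at a room's left wall},\qquad u'=1\ \text{ at a room's right wall}. \tag{5}$$

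If $y$ is a door or lies in $\operatorname{int}\mathcal C$, move downhill from $y$ through $\mathcal C$, going left if there is a choice. By concavity, $u$ keeps falling at unit rate. Since $u\ge0$, we reach an endpoint $\zeta(y)$ of the component, and this endpoint is a wall. For all other $y$ put $\zeta(y)=y$. In every case $\zeta(y)$ lies in $D$, is not a door, and satisfies
$$u(y)-u(\zeta(y))=|y-\zeta(y)|. \tag{6}$$

Start with $T_0=0$ and $X_0=x$, and repeat the following while $T_k<\infty$.

> Start a diffusion from $\zeta(X_{T_k})$ at time $T_k$, reflected in the room containing that point. Let $T_{k+1}>T_k$ be the first time it hits a door. Let $X$ equal this diffusion on $(T_k,T_{k+1}]$.

The starting point is $\mathcal F_{T_k}$-measurable and takes finitely many values, so Section 2 applies to each value separately.

A jump through a door enters the adjacent room at a wall. The next door, if any, is at the far end of that room. Thus all jumps through doors go in the same direction, no room is used twice, and the loop ends.

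The process $X$ is therefore the state of a control made of finitely many jumps and the continuous reflection terms. It lies in $D$ for $t>0$. By (6), the jumps contribute nothing to $K$. No door is visited during $(T_k,T_{k+1})$, so reflection acts only at walls, where it contributes nothing by (5). The control is efficient.

### Step 3. Two inequalities for $Z$

Let $\xi$ be any control. Apply (3) to $u$, and use (2) with $\varphi=(bu'-\bar\delta u+h)/\sigma^2$. The product rule with $e^{-\Lambda}$ gives
$$Z_t=u(x)+M_t+\int_{[0,t)}e^{-\Lambda_s}\,(dK_s+dA_s), \tag{7}$$
where
$$M_t=\int_0^te^{-\Lambda_s}(\sigma u')(X_s)\,dW_s,\qquad A_t=\int L^a_t\,\mu(da).$$
Choose bounded stopping times $\rho_n\uparrow\infty$ that reduce the local martingale $M$. By Fubini's theorem, almost surely (1) holds for $|\mu|$-almost every $a$.

*Upper bound.* Suppose $\xi$ is efficient. Then $K=0$, and no local time accrues at levels outside $D$. By (4), $A$ is nonincreasing, so $0\le Z\le u(x)+M$. For any stopping time $\tau$ we have $\mathbb EZ_{\tau\wedge\rho_n}\le u(x)$ and $Z_\tau\le\liminf_nZ_{\tau\wedge\rho_n}$. Fatou's lemma gives
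$$\mathbb EZ_\tau\le u(x). \tag{8}$$

*Lower bound.* Let $\xi$ be arbitrary and $\theta\in\{\tau_v,\tau_w\}$. For $t<\theta$, the points $X_t$ and $X_{t+}$ are not both in $\mathcal S$. By (1), no local time accrues at levels in $\mathcal S$ up to time $\theta$. By (4), $A$ is nondecreasing up to $\theta$, so $Z\ge u(x)+M$ there.

Suppose that $u(X_t)\le k$ for all $t<\theta$, with $k$ constant. In (II) this is assumed for $\xi^*$. In (III) it holds for every $\xi$ by left-continuity, because $X_0=x$ and $X_t\notin\mathcal S$ for all but countably many $t<\theta$. Since $H$ is nondecreasing and $u\ge0$,
$$u(x)\le\mathbb EZ_{\theta\wedge\rho_n}\le\mathbb EZ_\theta+k\,\mathbb Ee^{-\delta\rho_n}.$$
Letting $n\to\infty$ gives
$$\mathbb EZ_\theta\ge u(x). \tag{9}$$

### Step 4. Comparing $P$ with $Z$

Put $\gamma=v(x)-u(x)=(g-u)^+(x)$. By definition,
$$P_t-Z_t=e^{-\Lambda_t}(g-u)(X_t),\qquad Z_{t+}-Z_t=e^{-\Lambda_t}\Delta K_t\ge0 .$$

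For an efficient control, $Z_{t+}=Z_t$ for all $t$, and $P_t\le Z_t$ for $t>0$. Hence
$$P_{\tau+}\le Z_\tau,\qquad P_\tau\le Z_\tau+\gamma. \tag{10}$$
Together with (8), this proves (I).

For any control, we claim that
$$P_{\tau_w+}\ge Z_{\tau_w},\qquad P_{\tau_v^\varepsilon}\ge Z_{\tau_v}+\gamma-\varepsilon. \tag{11}$$
Since $\mathcal S$ is closed, $X_{\tau_w+}\in\mathcal S$ when $\tau_w<\infty$. So $P_{\tau_w+}\ge Z_{\tau_w+}\ge Z_{\tau_w}$, which is the first inequality.

If $x\in\mathcal S$, then $\tau_v^\varepsilon=\tau_v=0$ and $P_0=Z_0+\gamma$. If $x\notin\mathcal S$, then $\gamma=0$, and $P_{\tau_v}\ge Z_{\tau_v}$ off $G$. So the second inequality holds off $G$, even for $\varepsilon=0$.

On $G$, put $y=X_{\tau_v}\notin\mathcal S$ and $z=X_{\tau_v+}\in\mathcal S$. Then
$$P_{\tau_v+}-Z_{\tau_v}=e^{-\Lambda_{\tau_v}}\big(|z-y|+g(z)-u(y)\big)\ge0, \tag{12}$$
and the inequality is strict under (N). If $\varepsilon>0$ or (N) holds, we get $P_{\tau_v+}>Z_{\tau_v}-\varepsilon$, so $\tau_v^\varepsilon>\tau_v$. Left-continuity of $P$ then gives $P_{\tau_v^\varepsilon}\ge Z_{\tau_v}-\varepsilon$. This proves (11).

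Taking expectations in (11) and using (9) gives the lower bounds in (II) and (III), including the cases with $\varepsilon=0$. Combining them with (I) gives the rest of (II), all of (IV), and the saddle point under (N). ∎

**Remarks.**

1. By (5), no wall lies in $\mathcal B$. So the process of Step 2 can visit $\mathcal B$ only at the times $T_k$. Step 2 therefore reproves all of [1, Lemma 1].

2. Condition (N) holds if $\sup_{\mathbb R\setminus\mathcal S}u\le\inf_{\mathcal S}g$, as in the explicit solutions of [1, Sections 5–6]. Under (N), an efficient control has $\mathbb P(G)=0$, by (10) and (12). So $\tau_v^0$ differs from $\tau_v$ only if the controller deviates.

3. One can instead keep $\tau_v$ and let the stopper settle on either side of a simultaneous jump, replacing $J^v$ by $\mathbb E\max(P_\tau,P_{\tau+})$. Then (I)–(IV) hold exactly as printed in [1]. The upper bound is (10). For the lower bound, Step 4 shows that $\max(P_{\tau_v},P_{\tau_v+})\ge Z_{\tau_v}+\gamma$.

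## 4. The correction is necessary

**The rule $\tau_v$ is not optimal.** Suppose $x\notin\mathcal S$ and $z\in\operatorname{int}\mathcal S$. Take $\xi_t=(z-x)\mathbf 1_{\{t>0\}}$. Then $X_t\in\mathcal S$ for all small $t>0$, so $\tau_v=0$ and
$$J^v(\xi,\tau_v)=g(x)<u(x)=v(x).$$
This contradicts the printed part (III), both in the explicit examples of [1] and in the example below.

**Proposition.** *There are data and a candidate satisfying the hypotheses of (II)–(IV) for which $J^v(\xi^*,\tau)<v(x)$ for every stopping time $\tau$. For these data no rule guarantees $v(x)$, and $J^v$ has no saddle point.*

*Proof.* Take $b=0$, $\sigma=\bar\delta=1$ and $x=2$. Define the $C^2$ function
$$u(y)=\begin{cases}3-\cos y,&|y|\le\pi/2,\\ 3+|y|-\pi/2,&|y|>\pi/2.\end{cases}$$
Let $\phi(y)=[(y-\pi/2)(\pi-y)]^+$, and put $h=u-u''$ and $g=u-\phi$. Both $h$ and $g$ are continuous and positive. We have
$$\mathcal B=\{u<g\}=\varnothing,\qquad D=[-\pi/2,\pi/2],\qquad \mathbb R\setminus\mathcal S=(\pi/2,\pi).$$
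Moreover $\mathcal Lu+h=-u''/2$ is nonpositive everywhere and zero on $\mathcal C$. So $u$ is a candidate. It is bounded off $\mathcal S$ and along $X^*$.

For $\xi^*$ we have $P_0=Z_0-\phi(2)$ and $P_t=Z_t$ for $t>0$. In (7), the martingale $M$ is bounded in $L^2$, and $dA_t=-\frac12\cos X^*_t\,dt$. Hence, for every stopping time $\tau$,
$$J^v(\xi^*,\tau)=v(2)-\phi(2)\,\mathbb P(\tau=0)-\frac12\,\mathbb E\int_0^\tau e^{-t}\cos X^*_t\,dt .$$
Here $\phi(2)>0$. By (2), $X^*$ spends zero time at $\pm\pi/2$, so $\cos X_t^*>0$ for almost every $t$. Thus $J^v(\xi^*,\tau)<v(2)$.

If $(\hat\xi,\hat\theta)$ were a saddle point, part (III) would give
$$v(2)\le\sup_\tau J^v(\hat\xi,\tau)=J^v(\hat\xi,\hat\theta)\le J^v(\xi^*,\hat\theta)<v(2),$$
a contradiction. ∎

The statement in [1] also notes in passing that $\tau_v\le\tau_w$. We have not used this, and it too can fail after a jump. In the example above, take $\xi_t=(\pi/2-2+t^{1/3})\mathbf 1_{\{t>0\}}$. Since $W_t=o(t^{1/3})$ as $t\downarrow0$, we get $\tau_w=0<\tau_v$.
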